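\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\allowdisplaybreaks

\newcommand{\Hs}{\mathcal H}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\Bases}{\mathcal B}
\newcommand{\bb}{\mathbf B}
\newcommand{\bw}{\mathbf w}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\iRes}{iRes}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

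\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Equivariant Euler characteristics on $G$-Higgs moduli stacks]{Residue formulas for equivariant Euler characteristics on parabolic $G$-Higgs moduli stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a finite residue formula for the equivariant Euler characteristics of line bundles, twisted by products of tautological classes, on the moduli stack of semistable strongly parabolic $G$-Higgs bundles on a curve. Here $G$ is any simple, simply connected group, and the genus, the number of marked points, the level and the rational parabolic weights are arbitrary. Singular moduli stacks are thus included, among them that of ordinary semistable $G$-Higgs bundles. For regular weights the formula is a sum of iterated residues at the vertices of a toric arrangement, and its terms give the contributions of the fixed loci of each type and degree. This extends the formulas of Trapeznikova for $\mathrm{SL}_2$ and $\mathrm{SL}_3$. The proof assembles the iterated residues into a piecewise linear cycle and computes its degree in two ways.
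\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth projective complex curve $C$ of genus $g$ with marked points $o_1,\dots,o_n$, $n\ge1$, and a simple, simply connected complex group $G$ with maximal torus $T$. A collection $c=(c_1,\dots,c_n)$ of rational points of the Weyl alcove defines a notion of semistability for parabolic $G$-bundles on $C$. An integer $k$ and a collection $\lambda$ of weights of $T$ define a line bundle $\cL(k;\lambda)$ on their moduli stack. Two kinds of formulas describe its Euler characteristic on the semistable locus. The \emph{Verlinde formula}, valid when $c=\lambda/k$, is a sum over a finite subset of $T$. Szenes \cite{Sz} rewrote such sums as \emph{iterated residues}. For the special linear group and regular $c$, the residue expression is correct without any relation between $c$ and $(k,\lambda)$ \cite{ST}, and it extends to tautological classes \cite{Tr1}.

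Adding a strongly parabolic Higgs field produces a noncompact moduli stack $\Hs(c)$. The torus $\TT=\CC^*$ acts on it by rescaling the field, and the Euler characteristic becomes a Laurent series $\chi_t$ in $t^{-1}$. The first kind of formula survives as the \emph{equivariant Verlinde formula}, predicted in \cite{GP} and deduced in \cite{AGP,HL} from the index theorem of Teleman and Woodward \cite{TW}. It is a sum over the solutions of Bethe equations, which are known only implicitly. Formulas of the second kind have been found in low rank. Chiarello, Hausel and Szenes \cite{CHS} gave one for equivariant integrals in rank $2$ and odd degree. Trapeznikova \cite[Theorems 2.5 and 3.5]{Tr} obtained residue formulas for $\chi_t$ when $G$ is $\mathrm{SL}_2$ or $\mathrm{SL}_3$, $g\ge2$, $n=1$, $k>0$, and $c$ is a regular point of the open alcove. She also showed that each pole accounts for the $\TT$-fixed points of one parabolic type.

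We remove all of these restrictions. Our main result, Theorem~\ref{thm:main}, is a residue formula for every $G$, $g$, $n$ and $k$, for every $c$, regular or not, and for all products of tautological classes. When $c$ is regular, it also identifies the contribution of the fixed locus of each type and each degree. As an illustration, here is the case of line bundles and one marked point. We write $\Phi$ for the set of roots, $r$ for the rank and $h$ for the dual Coxeter number.

\begin{theorem}\label{thm:intro}
Let $n=1$, let $c$ be a regular point of the open alcove, and let $k\in\ZZ$. Put $Q(x)=\frac{k+h}{2}\ip xx+\sum_{\alpha\in\Phi}\mathrm{Li}_2(t^{-1}e^{\alpha})$, let $H$ be the Hessian determinant of $Q$ in a basis of the coroot lattice $\Lambda$, and set $q^\gamma=\exp(\partial_\gamma Q)$ for $\gamma\in\Lambda$. Define
\[
\Omega=\frac{H^g\,e^\lambda}{\bigl[(1-t^{-1})^r\prod_{\alpha\in\Phi}(1-e^\alpha)(1-t^{-1}e^\alpha)\bigr]^{g-1}\prod_{\alpha>0}(1-e^{-\alpha})(1-t^{-1}e^{\alpha})}.
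\]
Then
\[
\chi_t(\Hs(c),\cL(k;\lambda))=\sum_{p}\sum_{\bb\in\Bases[p]}\Res_{\bb}\frac{\Omega\,\sum_\gamma q^\gamma}{\prod_{\beta\in\bb}(1-q^{\check\beta})}.
\]
Here $p$ runs over the vertices of the arrangement of hypersurfaces $e^\alpha=1$, $e^\alpha=t^{-1}$ in $T$. The set $\Bases[p]$ of ordered bases of roots and the iterated residues $\Res_\bb$ at $p$ are defined in \S\ref{S:ires}, and $\gamma$ runs over the points of $\Lambda$ with $\gamma+c\in\sum_{\beta\in\bb}[0,1)\check\beta$. The factors $(1-q^{\check\beta})^{-1}$ with $e^\beta(p)=t^{-1}$ are expanded in nonnegative powers of $q^{\check\beta}$, and the expansion is truncated at the explicit bound of Theorem~\ref{thm:main}.
\end{theorem}

When $c$ is not regular, the positive-dimensional strata of the same arrangement contribute as well, through the constant terms of iterated residues along them.

\medskip
\noindent\textbf{Organization of the paper and our approach.}
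The proof in \cite{Tr} evaluates the fixed components one at a time. In general these are moduli spaces of chains or of systems of Hodge bundles, and we do not need any description of them. In \S\ref{S:moduli} we show that, after twisting by a high power of the polarization, $\chi_t$ is a sum over the solutions of the Bethe equations, and that these large twists determine all the others. This step follows \cite{TW,HL}. The main theorem is stated in \S\ref{S:main}.

It remains to turn the Bethe sum into residues. In \S\ref{S:torsion} and \S\ref{S:other} we prove that the iterated residues along all strata satisfy a wall-crossing formula in the parabolic weight. This formula says that their constant terms form a piecewise linear cycle in $\ft\times\ft$, where $\ft=\Lambda\otimes\mathbb R$. The first coordinate $y$ is the position of a contour, and the second coordinate $a$ is a shift of the weight. The degree of the map $(y,a)\mapsto y+\sigma a$ on this cycle does not depend on $\sigma>0$. As $\sigma\to0$ it gives the Bethe sum, and for large $\sigma$ it gives our formula. The delicate point is that individual residues acquire poles where second derivatives of $Q$ vanish; we show in \S\ref{S:cancel} that these cancel. In \S\ref{S:fixed} we recover the contributions of the fixed loci from the dependence of the formula on the tautological classes.

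\medskip
\noindent\textbf{Further remarks.}
Several ingredients have predecessors. The sets $\Bases[p]$ are no-broken-circuit bases, as in \cite{Sz}. Proposition~\ref{prop:dec} is a deformed version of the decomposition formula of Loizides and Meinrenken \cite{LM}, which is modelled on that of Boysal and Vergne \cite{BV}. Computing by successive wall-crossings along rays goes back to Guillemin and Kalkman \cite{GK}, and the vectors $\kappa_X$ of \S\ref{S:cancel} are those used by Szenes and Vergne \cite{SV}. Moving contours onto the strata of a shifted root arrangement is the method of Heckman and Opdam \cite{HO}. We do not treat groups that are not simply connected.

\section{Moduli stacks of parabolic $G$-Higgs bundles}\label{S:moduli}

\subsection{Semistable parabolic Higgs bundles}\label{S:stacks}
Let $W$ be the Weyl group and let $B\supset T$ be the Borel subgroup whose roots are negative. We identify $\ft$ with its dual by the invariant inner product for which long roots have square length $2$. Then $\Lambda$ lies in the weight lattice $\Lambda^*$, each coroot $\check\alpha$ is a positive integer multiple of $\alpha$, and $\sum_{\alpha>0}\ip\alpha x\alpha=hx$. The weights $c_i$ are rational points of the closed alcove $\Delta=\{x:0\le\ip\alpha x\le1\text{ for all }\alpha>0\}$.

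Let $\fP$ be the stack of $G$-bundles $E$ on $C$ with a reduction to $B$ at each $o_i$, and let $K$ be the canonical bundle of $C$. A \emph{Higgs field} is a section $\varphi$ of $\ad E\otimes K$ away from the marked points which, in a local coordinate $\varpi$ at $o_i$ and a frame compatible with the reduction, has the form
\[
\varphi=\sum_{\alpha\in\Phi\cup\{0\}}\ \sum_{j>\ip\alpha{c_i}}\varphi_{\alpha,j}\,\varpi^j\,\frac{d\varpi}{\varpi},\qquad \varphi_{\alpha,j}\in\mathfrak g_\alpha .
\]
For $c_i$ in the open alcove this means that $\varphi$ has a simple pole with residue in the nilradical of $\mathrm{Lie}\,B$. Let $\mathcal N$ be the derived direct image on $\fP$ of the sheaf of Higgs fields. Its total space $\fH(c)$ is the stack of all pairs $(E,\varphi)$. It is a quasi-smooth derived stack, on which $\TT$ acts by rescaling $\varphi$.

Choose $N$ with $Nc_i\in\Lambda$ for all $i$, and a cyclic cover $\widetilde C\to C$ of degree $N$ and genus at least $2$, totally ramified over the $o_i$ and possibly ramified elsewhere. Let $\Gamma$ be its Galois group. Pull $E$ back and modify it over $o_i$ by the cocharacter $Nc_i$, so that $\mathfrak g_\alpha\varpi^j$ becomes $\mathfrak g_\alpha\varpi^{j-\ip\alpha{c_i}}$. This gives a $\Gamma$-equivariant bundle $\widetilde E$, and the Higgs fields on $E$ are exactly the invariant sections of $\ad\widetilde E\otimes K_{\widetilde C}$. Equivariant bundles of a fixed local type are the same as torsors under a parahoric group scheme \cite{BS,PR}. Hence
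\begin{equation}\label{eq:flagbundle}
\fH(c)\longrightarrow\fH^\Gamma
\end{equation}
is a bundle of flag varieties, where $\fH^\Gamma$ is open and closed in the stack of $\Gamma$-equivariant $G$-Higgs bundles on $\widetilde C$. It is an isomorphism if all $c_i$ lie in the open alcove.

We call $(E,\varphi)$ \emph{semistable} if the corresponding Higgs bundle on $\widetilde C$ is semistable; this is the usual parabolic semistability. Let $\Hs(c)\subset\fH(c)$ be the semistable locus. Pulling back along \eqref{eq:flagbundle} does not change cohomology, so weights on the boundary of $\Delta$ account for partial flags and for parahoric structures. In particular, $c=0$ accounts for ordinary $G$-Higgs bundles. The derived structure of $\Hs(c)$ is trivial for the regular weights of \S\ref{S:fixeddef}, and also for $c=0$ when $g\ge2$ \cite{BD}.

\subsection{Tautological classes and equivariant Euler characteristics}
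For $\mu\in\Lambda^*$ let $\cL_i(\mu)$ be the line bundle on $\fP$ associated with the reduction at $o_i$ and the character $e^\mu$. For $k\in\ZZ$ and $\lambda\in(\Lambda^*)^n$, let $\cL(k;\lambda)$ be the tensor product of the $\cL_i(\lambda_i)$ with the $k$-th power of the positive generator of $\mathrm{Pic}(\mathrm{Bun}_G)$. These are all the line bundles on $\fP$ \cite{LS}. For a representation $V$ of $G$ put $\cE(V)=\pi_!(E(V)\otimes K^{1/2})$, where $\pi$ is the projection along $C$. Fix finitely many representations $V_j$ with characters $\phi_j$, and formal variables $\delta_j$. We study the generating series
\[
\cV(k;\lambda)=\cL(k;\lambda)\otimes\exp\Bigl(\sum_j\delta_j\,\cE(V_j)\Bigr),
\]
pulled back to $\fH(c)$.

\smallskip
\noindent\textbf{Notation:} We put $\tau=t^{-1}$; this is the weight of a function linear in $\varphi$. Statements involving $\delta$ are meant coefficientwise, and constants or conditions such as $m\gg0$ may depend on the coefficient. The letter $\bw$ denotes an element $(w_1,\dots,w_n)\in W^n$ with $w_1=1$, and we write $\lambda_\bw=\sum_iw_i\lambda_i$ and $c_\bw=\sum_iw_ic_i$.

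\smallskip
Define
\[
Q(x)=\frac{k+h}2\ip xx+\sum_{\alpha\in\Phi}\mathrm{Li}_2(\tau e^\alpha)-\sum_j\delta_j\phi_j ,
\]
and let $H=\det(\partial_{\gamma_i}\partial_{\gamma_j}Q)$ for a basis $\gamma_1,\dots,\gamma_r$ of $\Lambda$. For $\gamma\in\Lambda$ and $a\in\Delta$ we have the following rational functions on $T$:
\begin{align*}
q^\gamma&=\exp(\partial_\gamma Q)=e^{(k+h)\gamma}\prod_{\alpha\in\Phi}(1-\tau e^\alpha)^{-\ip\alpha\gamma}\exp\Bigl(-\sum_j\delta_j\partial_\gamma\phi_j\Bigr),\\
W_t&=(1-\tau)^r\prod_{\alpha\in\Phi}(1-e^\alpha)(1-\tau e^\alpha),\\
A_a&=\prod_{\alpha>0}(1-e^{-\alpha})^{-1}\prod_{\alpha\in\Phi}(1-\tau e^\alpha)^{-\lceil\ip\alpha a\rceil},\\
\Omega_\bw&=H^g\,W_t^{1-g}\,e^{\lambda_\bw}\prod_{i=1}^n w_i(A_{c_i}).
\end{align*}
For $k\ge0$, a \emph{Bethe root} is a point $z\in T(\CC[[\tau,\delta]])$ such that $q^\gamma(z)=1$ for all $\gamma\in\Lambda$ and whose value at $\tau=\delta=0$ is a regular element of $T$. We set $\Ver[f]=\sum_zf(z)/H(z)$, the sum being over the Bethe roots.

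\begin{proposition}[\cite{TW,AGP,HL}]\label{prop:TW}
For $k\ge0$ the cohomology of $\cV(k;\lambda)$ on $\fH(c)$ is finite-dimensional in each $\TT$-weight, and
$\chi_t(\fH(c),\cV(k;\lambda))=\sum_\bw\Ver[\Omega_\bw]\in\CC[[\tau,\delta]]$.
\end{proposition}

\begin{proof}
We recall the derivation. By \cite[\S1 and Theorem 2.15]{TW}, the class $\cV(k;0)\otimes E(U)|_{o_1}$ on $\mathrm{Bun}_G$ has finite-dimensional cohomology for every representation $U$. Its index is the sum of $(H/W_t)^{g-1}\,\mathrm{Tr}_U$ over the $W$-orbits of Bethe roots, everything being taken at $\tau=0$. The indices of such classes depend only on their classes in topological $K$-theory.

We need the index on $\fP$ of $\cV(k;\lambda)\otimes\sum_j\tau^j\Sym^j\mathcal N^\vee$. In topological $K$-theory, Serre duality gives
\[
\mathcal N^\vee=-\cE(\mathfrak g)+(g-1)\ad E|_{o_1}+\sum_i\sum_{\alpha\in\Phi}\lceil\ip\alpha{c_i}\rceil\,\cL_i(\alpha).
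\]
The Adams operations satisfy $\psi^j\cE(\mathfrak g)=j^{-1}\cE(\psi^j\mathfrak g)$. So the first summand contributes the factor $\exp(-\sum_j\tau^jj^{-2}\cE(\psi^j\mathfrak g))$, which adds the dilogarithms to $Q$. The other summands contribute the factors of $W_t^{1-g}$ and $A_{c_i}$ that involve $\tau$. Push forward to $\mathrm{Bun}_G$ with the Weyl character formula. This gives a sum over $W^n$, whose first factor turns the sum over $W$-orbits into a sum over all Bethe roots.
\end{proof}

The next statement passes from $\fH(c)$ to $\Hs(c)$.

\begin{proposition}\label{prop:large}
Let $\ell>0$ be sufficiently divisible, in a sense that does not depend on $k$, $\lambda$ or the $V_j$. Fix any $k$ and $\lambda$, and put $\cV_m=\cV(k+m\ell;\lambda+m\ell c)$.
\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item For $m\gg0$ we have $\chi_t(\Hs(c),\cV_m)=\chi_t(\fH(c),\cV_m)$.
\item For every $m\in\ZZ$, $\chi_t(\Hs(c),\cV_m)$ is a well-defined Laurent series in $\tau$. It is a finite sum $\sum_j\tau^{jm}P_j(m)$, where the $P_j$ are polynomials with coefficients in $\CC((\tau))$.
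\item The coefficient of each power of $\tau$ in $\chi_t(\fH(c),\cV_m)$ is a polynomial in $m$ for $m\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cD=\det R\Gamma(\widetilde C,\ad\widetilde E)^{-1}$. If $E$ is induced from a $T$-bundle of degree $-\gamma$ and has flags $w_iB$, then $\widetilde E$ has degree $-N(\gamma+c_\bw)$. At such a point $T$ acts on $\cD$ with weight $2hN(\gamma+c_\bw)$, and on $\cL(k;\lambda)$ with weight $k\gamma+\lambda_\bw$. Hence $\cD=\cL(2hN;2hNc)$. So $\cL(\ell;\ell c)$ is a positive power $\cD'$ of $\cD$, and $\cV_m=\cV_0\otimes\cD'^{\,m}$.

(i) The Harder--Narasimhan stratification of the stack of Higgs bundles on $\widetilde C$ is a $\Theta$-stratification \cite{HL,FZ}. It is invariant under $\Gamma\times\TT$, and a filtration of an equivariant object is the same as an equivariant filtration. It therefore induces a $\Theta$-stratification of $\fH^\Gamma/\TT$. We use the quantization theorem of \cite{HL2}, as stated in \cite[\S2.1]{HL}. On a quasi-smooth stack with a $\Theta$-stratification, let $n_\theta$ be the weight of the determinant of the positive-weight part of the cotangent complex along the center of the stratum $\theta$. If the weights of a perfect complex along that center are less than $n_\theta$ for every unstable $\theta$, then restriction to the semistable locus preserves its cohomology.

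Here the types $\theta$ are nonzero elements of a lattice in $\ft$. At a point of the center, $\widetilde E$ is induced from a bundle of degree $\theta$ for the centralizer of $\theta$. At a $\theta$-fixed point in the fibre of \eqref{eq:flagbundle}, $E$ is induced from a bundle of degree $\theta/N+O(1)$. By Riemann--Roch, $n_\theta$ and the weights of $\cV_0$ at these fixed points are $O(|\theta|^2)$. The weights in the cohomology of the fibre lie between the extreme weights at its fixed points, so the same bound holds for the direct image of $\cV_0$ on $\fH^\Gamma$. The weight of $\cD$ is $-2h|\theta|^2$. For $m\gg0$ the theorem thus applies to the direct image of $\cV_m$ and to all its twists by characters of $\TT$.

(ii) A power of $\cD$ descends to an ample line bundle on the moduli space of semistable Higgs bundles on $\widetilde C$ \cite{Fa,HL}. Hence $\cD'$ is generated on $\Hs(c)$ by finitely many $\TT$-eigensections, of weights $\tau^{j_i}$, say. Their Koszul complex resolves $\cV_m$ by finitely many twists of $\cV_{m+1},\cV_{m+2},\dots$. By (i) and descending induction, $\chi_t(\Hs(c),\cV_m)$ is defined for all $m$. This sequence is annihilated by $\prod_i(\mathsf S-\tau^{j_i})$, where $\mathsf S$ is the shift $m\mapsto m+1$, and so it has the stated form.

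(iii) For $m\gg0$ the sum in (ii) is a power series in $\tau$, so $P_j=0$ for $j<0$. Each of its coefficients therefore eventually agrees with that of $P_0(m)$.
\end{proof}

\subsection{Regular weights and the fixed-point locus}\label{S:fixeddef}
We call $c$ \emph{regular} if no point of $c_\bw+\Lambda$, for any $\bw$, lies in a hyperplane spanned by roots. For the special linear group and $n=1$ this is the notion used in \cite{Tr}. If $c$ is regular, no reduction to a maximal parabolic subgroup has parabolic degree zero, so semistable pairs are stable. Then $\Hs(c)$ is a smooth separated Deligne--Mumford stack. Its Hitchin map is proper: this holds on $\widetilde C$ \cite{Fa}, and the moduli space of equivariant objects is finite over the moduli space on $\widetilde C$ by \cite{Lu}; see also \cite{BKV}. The fixed locus of a suitable finite cover of $\TT$ is therefore smooth and proper, and the localization formula \cite{Th,KS} reads
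\begin{equation}\label{eq:loc}
\chi_t(\Hs(c),\cV)=\sum_F\chi_t\bigl(F,\ \cV|_F\otimes\lambda_{-1}(N_F^\vee)^{-1}\bigr).
\end{equation}
We call the summand the \emph{contribution} of the component $F$.

At a fixed point, the cover of $\TT$ acts on $E$ and preserves the flags. In a suitable frame compatible with the flag at $o_1$, it acts as $\tau^\xi$ for a unique rational $\xi\in\ft$. This reduces $E$ to a bundle $E_\xi$ for the centralizer $G_\xi$ of $\xi$, and $\varphi$ takes values in the root spaces with $\ip\alpha\xi=1$. The flag at $o_i$ lies in an orbit $G_\xi w_iB/B$, with $w_1=1$. Let $\pr_\xi$ be the orthogonal projection of $\ft$ onto the span of the characters of $G_\xi$. The \emph{parabolic degree} $d\in\pr_\xi\ft$ is defined by
\[
\ip\mu d=\deg E_\xi(\mu)-\ip\mu{c_\bw}\qquad\text{for all characters $\mu$ of $G_\xi$}.
\]
We write $F_{\xi,d}$ for the union of the fixed components with \emph{type} $\xi$ and degree $d$.

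\section{Residue formulas for simple groups}\label{S:main}

\subsection{Toric arrangements and the $\iRes$ operator}\label{S:ires}
We work over $\KK=\CC((\tau^{1/N_0}))$, with $N_0$ sufficiently divisible, and write $\val$ for the valuation with $\val\tau=1$. Consider the hypersurfaces $e^\alpha=1$ and $e^\alpha=\tau$ in $T$, for $\alpha\in\Phi$. A \emph{stratum} is a connected component of an intersection of some of them; $T$ itself is a stratum. A \emph{pole} is a stratum of dimension zero. For a stratum $X$ put
\[
\Phi^0_X=\{\alpha>0:e^\alpha|_X=1\},\qquad\Phi^1_X=\{\alpha\in\Phi:e^\alpha|_X=\tau\},
\]
and let $S_X\subset\ft$ be the span of these roots. Then $X=z_0\tau^{\xi_X}T_X$, where $z_0$ has finite order, $\xi_X\in S_X$ is uniquely determined, and $T_X$ is the subtorus with cocharacter lattice $\Lambda\cap S_X^\perp$. We call $X$ \emph{torsion} if $\Phi^1_X$ is empty, that is, if $\xi_X=0$. Let $\cO_X$ be the algebra obtained from $\KK[X]$ by inverting those functions $1-e^\alpha$ and $1-\tau e^\alpha$ that are not identically zero on $X$.

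\smallskip
\noindent\emph{Constant terms.}
The hyperplanes $\ip\alpha y=0$ and $\ip\alpha y=1$ cut $\ft$ into relatively open \emph{faces}. An \emph{$X$-face} is a face that is open in $\ft_X:=\xi_X+S_X^\perp$. A point $y\in\ft_X$ defines a valuation on the function field of $X$ by
\[
\val_y\Bigl(\sum_\mu f_\mu e^\mu\Bigr)=\min_\mu\bigl(\val f_\mu+\ip\mu y\bigr),
\]
where $f_\mu\in\KK$ and the $\mu$ are distinct modulo $S_X$. Suppose that $y$ lies in an $X$-face. Expand each inverted function as a geometric series that converges for $\val_y$, and let $\CT_{X,y}\colon\cO_X\to\KK$ be the constant term of the result. It depends only on the face of $y$.

\smallskip
\noindent\emph{Residues.}
Let $X$ have codimension one in a stratum $X'$, and let $v\in S_X\setminus S_{X'}$. The orthogonal projection of $\Lambda\cap S_{X'}^\perp$ to the line $S_X\cap S_{X'}^\perp$ has a unique generator $\nu$ with $\ip\nu v>0$. For a rational function $f$ on $X'$ define a rational function on $X$ by
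\[
(\Res^v_Xf)(z)=\operatorname*{Res}_{s=0}f(ze^{s\nu})\,ds .
\]
This operator maps $\cO_{X'}$ to $\cO_X$.

\smallskip
\noindent\emph{Bases.}
Fix any total order on $\Phi$. For $X\ne T$ let $\beta_X$ be the first element of $\Phi_X^1$, or the first element of $\Phi^0_X$ if $X$ is torsion. Consider the chains of strata $T=X_0\supset X_1\supset\dots\supset X_j=X$, with $X_i$ of codimension $i$, for which the roots $\beta_i=\beta_{X_i}$ are linearly independent. Let $\Bases[X]$ be the set of the resulting ordered bases $\bb=(\beta_1,\dots,\beta_j)$ of $S_X$. A basis in $\Bases[X]$ determines its chain, and we put
\[
\Res_\bb=\Res^{\beta_j}_{X_j}\circ\dots\circ\Res^{\beta_1}_{X_1},\qquad
\Box_\bb=\sum_{\beta\in\bb\cap\Phi_X^0}[0,1)\check\beta+\sum_{\beta\in\bb\cap\Phi_X^1}[0,\infty)\check\beta .
\]
If $X=p$ is a pole, $\Res_\bb f$ is the usual iterated residue of $f(pe^x)\,dx$ in the coordinates $y_i=\ip{\beta_i}x$, taken first in $y_1$, then in $y_2$, and so on. Here $dx$ is the positive multiple of $dy_1\cdots dy_r$ for which $\Lambda$ has covolume $1$.

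\begin{definition}
For a rational function $f$ on $T$ and $a\in\ft$, set
\begin{align*}
\iRes_X[f](a)&=\sum_{\bb\in\Bases[X]}\ \sum_{\substack{\gamma\in\Lambda\\ \gamma+a\in\Box_\bb}}\Res_\bb\frac{q^\gamma f}{\prod_{\beta\in\bb\cap\Phi^0_X}(1-q^{\check\beta})},\\
R_X(a)&=\sum_\bw\iRes_X[\Omega_\bw](c_\bw+a).
\end{align*}
The \emph{height} of the term $(\bw,\bb,\gamma)$ of $R_X(a)$ is $\ip{\gamma+c_\bw}{\xi_X}$, and $R^\eta_X(a)$ denotes the sum of the terms of height $\eta$.
\end{definition}

Since $\ip\beta{\xi_X}=1$ for $\beta\in\Phi_X^1$, only finitely many terms lie below any given height. For torsion $X$ the whole sum is finite. For the other strata $R_X(a)$ is, for the moment, a formal series graded by height.

\subsection{Residue formulas}
Fix $\zeta\in\ft$ outside a suitable finite union of hyperplanes, and write $\zeta=\zeta_X+\zeta_X^\perp$ with $\zeta_X\in S_X$ and $\zeta_X^\perp\in S_X^\perp$. Let $\CT^\zeta_X$ be $\CT_{X,y}$ for $y=\xi_X+\rho\zeta_X^\perp$ and $\rho\gg0$. Thus $\CT_X^\zeta$ is the constant term of the expansion in the characters that are positive on $\zeta_X^\perp$, and it is computed by a finite calculation. Put
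\[
M=(g+n)\dim G .
\]

\begin{theorem}\label{thm:main}
Let $g\ge0$ and $n\ge1$, let $c\in\Delta^n$ be rational, and let $k\in\ZZ$ and $\lambda\in(\Lambda^*)^n$.
\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item Let $\varepsilon>0$ be small. Then $R^\eta_X(\varepsilon\zeta_X)$ belongs to $\cO_X$, it vanishes for $\eta>M|\xi_X|^2$, and
\begin{equation}\label{eq:main}
\chi_t\bigl(\Hs(c),\cV(k;\lambda)\bigr)=\sum_X\ \sum_{\eta\le M|\xi_X|^2}\CT^\zeta_X\,R_X^\eta(\varepsilon\zeta_X).
\end{equation}
Only the strata with $c_\bw\in\Lambda+S_X$ for some $\bw$ contribute.
\item If $c$ is regular, then
\begin{equation}\label{eq:mainreg}
\chi_t\bigl(\Hs(c),\cV(k;\lambda)\bigr)=\sum_{\text{poles }p}\ \sum_\bw\iRes_p[\Omega_\bw](c_\bw),
\end{equation}
where the series at $p$ is truncated at any height that is at least $M|\xi_p|^2$.
\item If $c$ is regular, the contribution of $F_{\xi,d}$ to \eqref{eq:loc} is the sum of the finitely many terms $(p,\bw,\bb,\gamma)$ of the series \eqref{eq:mainreg} for which $\xi_p=\xi$ and $\pr_\xi(\gamma+c_\bw)=-d$.
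\end{enumerate}
\end{theorem}

Theorem~\ref{thm:intro} is part (ii) for $n=1$ and $\delta=0$.

\subsection{The special linear group}
Let $G=\mathrm{SL}_{r+1}$ and $n=1$, and let $c$ be a regular point of the open alcove. An ordered partition $\Pi=(\Pi_1,\Pi_2,\dots)$ of $\{1,\dots,r+1\}$ defines a point $\xi\in\ft$ whose coordinates indexed by $\Pi_j$ equal $j$, up to a common constant. The poles are the central translates of the points $\tau^\xi$. The fixed points of type $\xi$ are the chains whose $j$-th summand carries the weights indexed by $\Pi_j$, and $d$ records the degrees of the summands.

Every basis of roots is a basis of $\Lambda$, so there is exactly one $[c]_\bb\in\Lambda$ with $c-[c]_\bb\in\sum_i[0,1)\beta_i$. For $\lambda\in\Lambda$ the $r+1$ translates of a pole contribute equally, while $dx=dy_1\cdots dy_r/(r+1)$. In the notation of Theorem~\ref{thm:intro}, the fixed points of type $\Pi$ therefore contribute
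\[
\sum_{\bb\in\Bases[\tau^\xi]}\operatorname*{Res}_{y_r=0}\cdots\operatorname*{Res}_{y_1=0}\ \frac{q^{-[c]_\bb}\,\Omega}{\prod_i(1-q^{\beta_i})}(\tau^\xi e^x)\,dy_1\cdots dy_r
\]
to $\chi_t(\Hs(c),\cL(k;\lambda))$. The factors whose roots join different blocks of $\Pi$ are expanded in nonnegative powers.

For $r=1$ this is \cite[Theorem 1.1]{Tr}. For $r=2$ it has the same poles and the same integrand as \cite[Theorem 3.5]{Tr}. Our bases at the poles of types $(2,1)$ and $(1,2)$ differ from the ones chosen there, but the sums agree, since both compute the same contribution. The twisted formulas of \cite{Tr} correspond to the coefficient of a single $\delta_j$, after the shift of $\lambda$ that normalizes the universal bundle.

\section{Contribution of the torsion strata}\label{S:torsion}

\subsection{Walls and cells}
Let $\Sigma=\bigcup_\bw(\Lambda-c_\bw)$. A \emph{wall} is a hyperplane spanned by roots, translated by a point of $\Sigma$. The walls cut $\ft$ into relatively open \emph{cells}, which form a locally finite $\Lambda$-periodic complex. An \emph{$X$-cell} is a cell whose direction space is $S_X$. Each set $\Sigma+S_X$ is a union of cells.

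A \emph{system} $\cF$ assigns a rational function $\cF_X(a)$ on $X$ to each stratum $X$ under consideration and each point $a$ of an $X$-cell. We require that $\cF_X$ is constant on cells and vanishes off $\Sigma+S_X$. For example, $\iRes_X[f](c_\bw+a)$ is a system on the torsion strata, because the facets of $\Box_\bb$ lie in lattice translates of subspaces spanned by roots.

Let $a$ lie in a cell whose direction space $S'$ is a hyperplane in $S_X$, and let $v\in S_X\setminus S'$. At most one stratum $X'\supset X$ has $S_{X'}=S'$. We say that $\cF$ satisfies \emph{wall-crossing at $X$} if, for all such $a$ and $v$ and small $\varepsilon>0$,
\begin{equation}\label{eq:WC}
\cF_X(a+\varepsilon v)-\cF_X(a-\varepsilon v)=\Res^v_X\cF_{X'}(a).
\end{equation}
The right-hand side is read as zero if $X'$ does not exist. Finally, a rational function on a stratum containing $X$ is \emph{tame along $X$} if each of its polar divisors containing $X$ is a stratum. Residues preserve this property.

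\begin{lemma}\label{lem:potential}
Let $X\neq T$. Suppose that a system $\cF$, defined on the strata that strictly contain $X$, is tame along $X$ and satisfies wall-crossing at all these strata. Then there is a function $U$ on the $X$-cells in $\Sigma+S_X$ whose jumps are given by the right-hand side of \eqref{eq:WC}. It is unique up to a constant on each translate of $S_X$.
\end{lemma}

\begin{proof}
Since a translate of $S_X$ is simply connected, it suffices to show that the jumps add up to zero along a small loop around any cell of codimension two. Let $a$ lie in such a cell, with direction space $S''$, and orient the plane $S_X\cap S''^\perp$ by the loop. The walls through $a$ cut out lines in this plane. Take one such line, and a positive orthogonal basis $(v',v)$ with $v'$ on it. If $S''+\mathbb Rv'=S_{X'}$ for some $X'\supset X$, the two crossings of the line contribute
\[
\Res^v_X\bigl(\cF_{X'}(a+\varepsilon v')-\cF_{X'}(a-\varepsilon v')\bigr)=\Res^v_X\Res^{v'}_{X'}\cF_{X''}(a),
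\]
where $X''\supset X$ is the stratum with $S_{X''}=S''$. The other lines contribute nothing. Everything vanishes if $X''$ does not exist or if $a\notin\Sigma+S''$. In the remaining case every stratum $X'$ between $X$ and $X''$ occurs, and the sum vanishes by Lemma~\ref{lem:app}(iii).
\end{proof}

Two identities follow directly from the definition of $\iRes$. First,
\begin{equation}\label{eq:shift}
\iRes_X[q^\gamma f](a)=\iRes_X[f](a-\gamma)\qquad(\gamma\in\Lambda).
\end{equation}
Second, for $v=\check\beta_X$,
\begin{equation}\label{eq:rec}
\iRes_X[f](a)=\sum_{X'}\sum_s\Res_X^v\,\iRes_{X'}[f'](a-sv).
\end{equation}
Here $X'$ runs over the strata containing $X$ in codimension one with $v\notin S_{X'}$. If $X$ is torsion, then $s\in[0,1)$ and $f'=f/(1-q^v)$. Otherwise $s\in[0,\infty)$ and $f'=f$.

We also need the local form of the denominators. Let $X$ be torsion and $\beta\in\Phi_X^0$. The reflection in $\beta$ fixes the hypersurface $e^\beta=1$ pointwise, and $\check\beta\in\ZZ\beta$. It follows that $q^{\check\beta}=1$ on this hypersurface. For $z\in X$ we thus have
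\begin{equation}\label{eq:unit}
1-q^{\check\beta}(ze^x)=-\ip\beta x\Bigl(\tfrac12\partial^2_{\check\beta}Q(z)+O(x)\Bigr).
\end{equation}
At $\delta=0$, the function $\partial^2_{\check\beta}Q|_X$ equals $(k+h)|\check\beta|^2$ for $\tau=0$ and $(k-h)|\check\beta|^2$ for $\tau=\infty$. It is therefore nonzero for every $k$, and $(1-q^{\check\beta})^{-1}$ is tame along $X$.

\begin{proposition}\label{prop:WC0}
If $X$ is torsion and $f$ is tame along $X$, then the system $\cF_{X'}[f](a)=\iRes_{X'}[f](c_\bw+a)$ satisfies wall-crossing at $X$.
\end{proposition}

\begin{proof}
We use induction on $\dim S_X$. Let $v=\check\beta_X$ and $f'=f/(1-q^v)$. Then $f'$ is tame along $X$ and along all larger strata, so Lemma~\ref{lem:potential} applies to $\cF[f']$ and gives a function $U$. For $a$ generic in its cell, the right-hand side of \eqref{eq:rec} adds up the jumps of $U$ along the segment from $a-v$ to $a$. Hence $\cF_X[f](a)=U(a)-U(a-v)$. By \eqref{eq:shift}, the jump of this function at a point $a$ of a wall is the residue of
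\[
\cF_{X'}[f'](a)-\cF_{X'}[f'](a-v)=\cF_{X'}[(1-q^v)f'](a)=\cF_{X'}[f](a).\qedhere
\]
\end{proof}

\subsection{The degree of a system}
Let $\cF$ be a system on all strata, with $\cF_X(a)\in\cO_X$. For $(y,a)\in\ft\times\ft$ put
\[
J(y,a)=\sum_X\CT_{X,y}\cF_X(a),
\]
summing over the $X$ for which $y$ lies in an $X$-face and $a$ lies in an $X$-cell.

There is a \emph{conical} version of this construction. In it only torsion strata are used, and the faces are cut out by the hyperplanes $\ip\alpha y=0$ alone. The algebra $\cO_X$ is replaced by $\cO^0_X[[\tau,\delta]]$, where $\cO_X^0$ is obtained from $\CC[X]$ by inverting the nonzero functions $1-e^\alpha$, and constant terms are taken coefficientwise. The next lemma holds in both versions.

\begin{lemma}\label{lem:degree}
Suppose that $\cF$ satisfies wall-crossing at all strata. Suppose also that, modulo each power of $\tau$, the set
\[
\{(y,a):J(y,a)\ne0\text{ and }|y+\sigma a|\le\rho\text{ for some }\sigma\in[\sigma_1,\sigma_2]\}
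\]
is bounded for all $\rho>0$ and $0<\sigma_1<\sigma_2$. Then the $\tau$-adically convergent sum
\[
\deg\cF=\sum_{y+\sigma a=b}J(y,a)
\]
has the same value for all $\sigma>0$ and all generic $b\in\ft$.
\end{lemma}

\begin{proof}
The function $J$ is constant on each product of a face and a cell. It vanishes unless their direction spaces are orthogonal complements. Orient each such product so that $\pi_\sigma(y,a)=y+\sigma a$ preserves orientation; this does not depend on $\sigma>0$. Then $J$ is a locally finite $r$-chain in $\ft\times\ft$.

Let $(y,a)$ be a point of a facet of one of these products. Let $v\neq 0$ be orthogonal both to the face of $y$ and to the cell of $a$. Up to sign, the coefficient of this facet in the boundary of $J$ is
\[
J(y,a+\varepsilon v)-J(y,a-\varepsilon v)+J(y+\varepsilon v,a)-J(y-\varepsilon v,a).
\]
By \eqref{eq:WC}, the first difference is $\sum\CT_{X,y}\Res^v_X\cF_{X'}(a)$, summed over the pairs $X\subset X'$ for which $y$ lies in an $X$-face and $a$ lies in an $X'$-cell. By Lemma~\ref{lem:app}(ii), the second difference is minus the same sum. So $J$ is a cycle.

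Modulo a power of $\tau$, the maps $\pi_\sigma$ are proper and properly homotopic on the support of $J$. They therefore send $J$ to one and the same class in the top Borel--Moore homology of $\ft$. The sum in the statement is the multiplicity of this class at $b$, provided $b$ avoids the images of the boundaries of the products.
\end{proof}

For $k\ge0$ the bracket in \eqref{eq:unit} is invertible as a power series in $\tau$, $\delta$ and $x$. For torsion $X$ the operator $\iRes_X$ therefore maps $\cO^0_T[[\tau,\delta]]$ to $\cO^0_X[[\tau,\delta]]$, and it commutes with expansion in $\tau$.

\begin{proposition}\label{prop:dec}
Let $k\ge0$ and $f\in\cO_T^0[[\tau,\delta]]$. The conical system $\cF_X[f](a)=\iRes_X[f](c_\bw+a)$ satisfies the hypotheses of Lemma~\ref{lem:degree}, and $\deg\cF[f]=\Ver[f]$.
\end{proposition}

\begin{proof}
Wall-crossing follows from Proposition~\ref{prop:WC0}. Fix a monomial in $\tau$ and $\delta$, and let $\mu\in\Lambda^*$. The derivatives of a character are scalar multiples of it. Hence the coefficient of our monomial in the term of $\iRes_X[e^\mu f]$ with index $\gamma$ is $e^{(k+h)\gamma+\mu}|_X$ times an element of a finite-dimensional subspace of $\cO^0_X$, and this subspace is independent of $k$, $\gamma$ and $\mu$. On it, $\val_y\ge-C_0|y|$ for some constant $C_0$. An element of $\cO_X^0$ with $\val_y>0$ has constant term zero. So $\CT_{X,y}$ kills this coefficient whenever
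\begin{equation}\label{eq:kill}
\ip{(k+h)\gamma+\mu}{y}>C_0|y|.
\end{equation}
For the terms of $\cF_X[f](a)$ we have $\ip\gamma y=-\ip{c_\bw+a}y$. If $y+\sigma a$ is bounded, this grows like $|y|^2/\sigma$. Taking $\mu=0$ in \eqref{eq:kill}, we obtain the boundedness hypothesis.

By \eqref{eq:shift}, multiplying $f$ by $q^\gamma$ translates the system, and so does not change its degree. Thus both $\deg\cF[f]$ and $\Ver[f]$ vanish on the ideal generated by the functions $q^\gamma-1$. Let $T_k\subset T$ be the common kernel of the characters $e^{(k+h)\gamma}$, and let $\mathsf d=\prod_{\alpha>0}(1-e^\alpha)$. At $\tau=\delta=0$ the quotient by this ideal is the algebra of functions on the regular points of $T_k$, and $\mathsf d\,\CC[T]$ maps onto it. By successive approximation we may assume that $f\in\mathsf d\,\CC[T][[\tau,\delta]]$.

For such $f$ and $X\ne T$, the functions whose residues are taken in $\iRes_X[f]$ are regular along $X$, by \eqref{eq:unit}. Hence $\deg\cF[f]=\sum_{\gamma\in\Lambda}\CT(q^\gamma f)$. Let $\Psi$ be the automorphism of $T$ over $\CC[[\tau,\delta]]$, formal in $\tau$ and $\delta$, that deforms the identity and satisfies $\Psi^*e^{(k+h)\gamma}=q^\gamma$. Its Jacobian is $H/|T_k|$. Changing variables by $\Psi$ and using orthogonality of the characters of $T_k$, we find
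\[
\sum_{\gamma\in\Lambda}\CT(q^\gamma f)=\sum_{z\in\Psi^{-1}(T_k)}\frac{f(z)}{H(z)}.
\]
By the Weyl symmetry of $Q$, the map $\Psi$ preserves each hypersurface $e^\alpha=1$. So $f$ vanishes at the points $z$ that are not Bethe roots, and the sum is $\Ver[f]$.
\end{proof}

\subsection{Cancellation of the extra poles}\label{S:cancel}
Let $Y$ be a torsion stratum. Expanding at $ze^x$, with $z\in Y$ and $x\in S_Y\otimes\CC$, and using \eqref{eq:unit}, we can write each term of $R_Y(a)$ as
\begin{equation}\label{eq:term}
\Res_\bb\frac{q^\gamma\Omega_\bw}{\prod_{\beta\in\bb}(1-q^{\check\beta})}=(q^\gamma e^{\lambda_\bw})|_Y\cdot\frac{P_{\bb,\bw}(k,\lambda,\gamma,\delta)}{D(k,\delta)} .
\end{equation}
Here $P_{\bb,\bw}$ and $D$ are polynomials with coefficients in $\cO_Y$, and these coefficients expand as power series in $\tau$. The denominator $D$ is a product of powers of the functions $\partial^2_{\check\beta}Q|_Y/|\check\beta|^2$, $\beta\in\Phi_Y^0$, so it is monic in $k$. Its zeros are in general not strata. Let $\bar P_{\bb,\bw}$ be the quotient in the Euclidean division of $P_{\bb,\bw}$ by $D$, as polynomials in $k$.

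\begin{proposition}\label{prop:cancel}
Let $a$ lie in a $Y$-cell. For all $k$ and $\lambda$, the sum $R_Y(a)$ is unchanged if $P_{\bb,\bw}/D$ is replaced by $\bar P_{\bb,\bw}$ in all its terms. In particular, $R_Y(a)\in\cO_Y$.
\end{proposition}

\begin{proof}
We may take $a$ rational. Fix $k$ and $\lambda$, put $c'=(c_1+a,c_2,\dots,c_n)$, and let $\ell$ be sufficiently divisible. In this proof a superscript $(m)$ means that $(k,\lambda)$ is replaced by $(k+m\ell,\lambda+m\ell c')$. This multiplies $q^\gamma e^{\lambda_\bw}$ by $e^{m\ell(\gamma+c_\bw+a)}$. For the terms of $R_Y(a)$ we have $\gamma+c_\bw+a\in S_Y$, so this factor equals $1$ on $Y$. Thus
\[
R_Y^{(m)}(a)=P(m)/D(k+m\ell,\delta)
\]
for a polynomial $P$. Our first aim is to show that the denominator divides $P$. For $f\in\CC[T]$ put $I_f(m)=\sum_\bw\Ver^{(m)}[f\Omega^{(m)}_\bw]$.

\emph{Step 1: each coefficient of $I_f(m)$ is a polynomial in $m$ for $m\gg0$.}
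Write $c_1+a=wc_1''+\gamma_0$ with $w\in W$, $c_1''\in\Delta$ and $\gamma_0\in\Lambda$, and let $c''=(c_1'',c_2,\dots,c_n)$. At the Bethe roots of level $k+m\ell$, the character $e^{m\ell\gamma_0}$ equals the function $q^{-\gamma_0}$ of level $k$. The set of Bethe roots is $W$-invariant. So are $H$ and the quotient of $\sum_\bw\Omega_\bw$ by $e^{\lambda_1}A_{c_1}$. Moreover, $w^{-1}(A_{c_1})/A_{c_1''}\in\CC[T][[\tau]]$. The substitution $z\mapsto wz$ therefore turns $I_f(m)$ into the sum of Proposition~\ref{prop:TW} for the weights $c''$ and the parameters $(k+m\ell,\lambda+m\ell c'')$, with an extra factor in $\CC[T][[\tau,\delta]]$ that does not depend on $m$. Each character in this factor only shifts $\lambda_1$. The claim follows from Proposition~\ref{prop:large}(iii).

\emph{Step 2: isolating $Y$.}
Compute $I_f(m)$ by Proposition~\ref{prop:dec}, with $\sigma=1$ and with $b$ generic and very close to $a$. In a term $\CT_{X,y}$ of the degree, $y=b-a'$, where $a'$ is the orthogonal projection of $b$ to a translate of $S_X$ contained in $\Sigma+S_X$.

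Suppose that this translate does not contain $a$. Then $|y|$ is bounded below by a positive constant, and $|y|\ge2|a-b|$. The factor $e^{m\ell(\gamma+c_\bw+a)}$ adds $m\ell\ip{a-a'}y\ge m\ell|y|^2/2$ to the left-hand side of \eqref{eq:kill}, while the rest of that side is $O(|y|+|y|^2)$. Since $H$ is a polynomial in $k$, the constant $C_0$ can be chosen independent of $m$. So any given coefficient of all these terms vanishes for $m\gg0$.

If the translate contains $a$, it contains the cell of $a$, and so $S_X\supset S_Y$. We remove these strata, except $Y$, by choosing $f=f_0f_1$ as follows. Let $f_0\ne0$ be invariant under the subtorus $\exp(S_Y\otimes\CC)$ and vanish to high order on all torsion $X$ with $S_X\supsetneq S_Y$. This is possible because these strata have smaller dimension than the quotient torus; note that $f_0|_Y\ne0$. The torsion strata with $S_X=S_Y$ are disjoint. Given $\psi\in\CC[Y]$, we can therefore choose $f_1$ to vanish to high order on those different from $Y$, and to satisfy $f_1(ze^x)=\psi(z)$ to high order in $x\in S_Y\otimes\CC$, for $z\in Y$. Then, coefficientwise and for $m\gg0$,
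\[
I_f(m)=\CT_{Y,y}\bigl(f_0\,\psi\,R_Y^{(m)}(a)\bigr).
\]

\emph{Step 3: divisibility.}
Each coefficient of the expansion of $R^{(m)}_Y(a)$ in $\tau$ and $\delta$ lies in $\cO^0_Y[m,(k+h+m\ell)^{-1}]$. By Steps 1 and 2, its polar part in $m$ is killed by $\CT_{Y,y}(f_0\psi\,\cdot\,)$ for every $\psi$. It is therefore zero, and all coefficients are polynomials in $m$. The same is then true of the remainder of $P$ modulo $D$, divided by $D$. But the coefficients of this fraction vanish at $m=\infty$. So the remainder is zero.

Now let $\lambda$ vary, and group the terms of $R_Y(a)$ according to the homomorphism $\lambda\mapsto e^{\lambda_\bw}|_Y$. Distinct homomorphisms are linearly independent over the polynomials in $\lambda$, so the remainder vanishes for each group separately. In the variables $k'=k+m\ell$ and $\lambda'=\lambda+m\ell c'$, this says that $D(k',\delta)$ divides the polynomial
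\[
\sum q^\gamma|_Y\,P_{\bb,\bw}(k',\lambda',\gamma,\delta),
\]
where the sum is over the group and $q^\gamma$ is taken at level $k$. The quotient is then $\sum q^\gamma|_Y\bar P_{\bb,\bw}(k',\lambda',\gamma,\delta)$. Setting $(k',\lambda')=(k,\lambda)$ finishes the proof.
\end{proof}

For a stratum $X$ put $\kappa_X=\sum_{\beta\in\Phi_X^1}\beta$. If $X\subset Y$, the reflections in the roots of $\Phi^0_Y$ permute $\Phi_X^1$, so $\kappa_X$ is orthogonal to $S_Y$. We write $\ord_X$ for the order of vanishing along $X$ of a function on $Y$.

\begin{lemma}\label{lem:order}
If $X\subset Y$ and $a$ lies in a $Y$-cell, then $\ord_XR_Y(a)\ge-\ip{\kappa_X}a-M$.
\end{lemma}

\begin{proof}
Expand $P_{\bb,\bw}/D$ at $k=\infty$, so that $\bar P_{\bb,\bw}$ is the part with nonnegative powers of $k$. In the expansion at $ze^x$ that leads to \eqref{eq:term}, give a monomial $f(z)k^ix^I$ the weight $\ord_Xf-i+|I|$, and give the inverse of a linear form in $x$ the weight $-1$. We estimate the factors one at a time.

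The exponential factors have weight at least $0$. A power $(1-e^\alpha)^j$ or $(1-\tau e^{-\alpha})^j$ has weight at least $j$ if its base vanishes on $X$, and at least $0$ otherwise. The determinant $H$ has weight at least $-r$. For $\beta\in\Phi^0_Y$ the series $q^{\check\beta}(ze^x)=q^{\check\beta}(ze^x)/q^{\check\beta}(z)$ has weight at least $0$, so the bracket in \eqref{eq:unit} has weight at least $-1$. Its value at $x=0$ is a nonzero multiple of $k+f(z)$ with $\ord_Xf\ge-1$. Hence the inverse of the bracket has weight at least $1$, and $(1-q^{\check\beta})^{-1}$ has weight at least $0$.

In $q^\gamma\Omega_\bw/H^g$, the exponent of $1-\tau e^{-\beta}$ is at least $\ip\beta{\gamma+c_\bw}-g-n$, and the pole along $e^\alpha=1$ has order $2g-2+n$. The sets $\Phi_X^0$ and $\Phi^1_X$ together have at most $|\Phi|/2$ elements. The total weight is therefore at least
\[
\ip{\kappa_X}{\gamma+c_\bw}-(2g+n)|\Phi|/2-rg\ \ge\ -\ip{\kappa_X}a-M,
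\]
where we used that $\gamma+c_\bw+a\in S_Y$. Taking the residue in $x$ does not lower weights. So the coefficients of the nonnegative powers of $k$ vanish along $X$ to at least this order, and Proposition~\ref{prop:cancel} gives the result.
\end{proof}

\section{Contribution of the remaining strata}\label{S:other}

\subsection{Wall-crossing and finiteness}

\begin{proposition}\label{prop:WC1}
Let $X$ be a stratum and let $a$ lie in an $X$-cell. Then $R_X^\eta(a)\in\cO_X$, and
\begin{equation}\label{eq:height}
R^\eta_X(a)=0\qquad\text{for}\quad\eta>(M+\sqrt2\,|a|)\,|\xi_X|^2+|a|\,|\xi_X| .
\end{equation}
The finite sums $R_X(a)=\sum_\eta R^\eta_X(a)$ form a system that satisfies wall-crossing at all strata.
\end{proposition}

\begin{proof}
We first show, by induction on $\dim S_X$, that $R_X^\eta(a)\in\cO_X$ and that \eqref{eq:WC} holds at $X$ separately for each value $\eta$ of $\ip{\gamma+c_\bw}{\xi_X}$. For torsion $X$ this follows from Propositions~\ref{prop:WC0} and~\ref{prop:cancel}.

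Suppose that $X$ is not torsion, and fix $\eta$. For $X'\supsetneq X$ let $\cF_{X'}(a)$ be the sum of the terms of $R_{X'}(a)$ with $\ip{\gamma+c_\bw}{\xi_X}=\eta$. Since $\xi_X-\xi_{X'}$ is orthogonal to $S_{X'}$, this sum equals $R^{\eta'}_{X'}(a)$ for $\eta'=\eta+\ip a{\xi_X-\xi_{X'}}$, and $\eta'$ is constant along $a+S_{X'}$. By induction, Lemma~\ref{lem:potential} applies to $\cF$ and gives a function $U$.

Every term satisfies $\ip{\gamma+c_\bw+a}{\xi_X}\ge0$. So $U$ has no jumps in the half-space $\ip a{\xi_X}<-\eta$, and we normalize it to vanish there. Let $v\in S_X$ be any vector with $\ip v{\xi_X}>0$. For $a$ generic in its cell, adding up the jumps along a ray gives
\begin{equation}\label{eq:ray}
U(a)=\sum_{X'}\sum_{s>0}\Res_X^v\,\cF_{X'}(a-sv),
\end{equation}
with $X'$ as in \eqref{eq:rec}. For $v=\check\beta_X$ the right-hand side is $R_X^\eta(a)$, by \eqref{eq:rec}. Thus $U=R_X^\eta$, which completes the induction.

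To prove \eqref{eq:height}, apply \eqref{eq:ray} with $v=\kappa_X$, and repeat until a torsion stratum is reached. For generic $a$ this writes $R_X^\eta(a)$ as a sum of iterated residues of functions $R_Y(a-v)$ along chains $Y\supset X_1\supset\dots\supset X_j=X$. Here $Y$ is torsion, the $X_i$ are not, and
\[
v=\sum_is_i\kappa_{X_i},\qquad s_i>0,\qquad\eta=\ip{v-a}{\xi_X}.
\]
If such a residue is nonzero, then $\ip{\kappa_{X_i}}{v-a}<M$ for all $i$, by Lemmas~\ref{lem:order} and~\ref{lem:app}(iv). Since $\ip{\kappa_{X_i}}{\xi_X}=|\Phi^1_{X_i}|\ge1$ and $|\kappa_{X_i}|\le\sqrt2\,|\Phi^1_{X_i}|$, we obtain
\[
|v|^2=\sum_is_i\ip{\kappa_{X_i}}v\le(M+\sqrt2\,|a|)\ip v{\xi_X}.
\]
Hence $|v|\le(M+\sqrt2\,|a|)|\xi_X|$. This gives \eqref{eq:height} for generic $a$, and so on the whole cell.
\end{proof}

Letting $a=\varepsilon\zeta_X$ tend to $0$ within its cell proves the first two assertions of Theorem~\ref{thm:main}(i).

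\subsection{Proof of the residue formula}
Fix $k$ and $\lambda$, and take $\ell$ as in Proposition~\ref{prop:large}. From now on a superscript $(m)$ refers to the parameters $(k_m,\lambda+m\ell c)$, where $k_m=k+m\ell$. Let $J^{(m)}$ be the function attached to the system $R^{(m)}$.

Iterating \eqref{eq:rec}, we write $R^{(m)}_X(a)$ as a finite sum of iterated residues of functions $R_Y^{(m)}(a-v)$, where $Y\supset X$ is torsion and $v$ is a nonnegative combination of elements of $\Phi_X^1$. By Proposition~\ref{prop:cancel}, each of these functions is a sum of terms
\begin{equation}\label{eq:polyterm}
\bigl(e^{m\ell(\gamma+c_\bw)}q^\gamma e^{\lambda_\bw}\bigr)\big|_Y\cdot\bar P_{\bb,\bw}(k_m,\lambda+m\ell c,\gamma,\delta).
\end{equation}
Here $q^\gamma$ is taken at level $k$, and $\gamma+c_\bw$ differs from $v-a$ by a bounded element of $S_Y$.

\begin{lemma}\label{lem:val}
There is a constant $C_1$ such that, for all $m\gg0$ and all $(y,a)$,
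\[
\val J^{(m)}(y,a)\ge-k_m\ip ay-C_1|a|\min(1,|y|)-C_1(1+|y|).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:app}(i), it suffices to bound $\val_y$ of \eqref{eq:polyterm} for $y\in\ft_X\subset S_Y^\perp$. On $Y$ we have $\val_y(1-\tau e^\alpha)=\min(0,1+\ip\alpha y)$. Using $h\ip\gamma y=\sum_{\alpha>0}\ip\alpha\gamma\ip\alpha y$, we find at $\delta=0$ that
\[
\val_yq^\gamma=k\ip\gamma y+\sum_{\alpha>0}\ip\alpha\gamma\max\bigl(-1,\min(1,\ip\alpha y)\bigr).
\]
Each $\delta$-coefficient of $e^{\lambda_\bw}\exp(-\sum_j\delta_j\partial_\gamma\phi_j)\bar P_{\bb,\bw}$ lies in a finite-dimensional complex subspace of $\cO_Y$ that is independent of $m$ and $\gamma$. Hence $\val_y$ of \eqref{eq:polyterm} is at least
\[
k_m\ip{v-a}y-C_1(|v|+|a|)\min(1,|y|)-C_1(1+|y|).
\]
As $\ip\beta y=1$ for $\beta\in\Phi^1_X$, we have $\ip vy\ge|v|/\sqrt2$. The terms involving $v$ thus have a nonnegative sum once $k_m\ge\sqrt2\,C_1$.
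\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Let $m\gg0$. If $y+\sigma a$ is bounded, the estimate of Lemma~\ref{lem:val} grows quadratically in $|a|$. So Lemma~\ref{lem:degree} applies to $R^{(m)}$, and we compute the degree in two ways.

\emph{Small $\sigma$.} Fix a generic $b$ and evaluate the degree at $\sigma b$, which is generic for all but countably many $\sigma$. Then $y=\sigma(b-a)$. If $|y|<1/2$, only torsion strata contribute, and $\CT_{X,y}$ expands every factor $(1-\tau e^\alpha)^{-1}$ in powers of $\tau$. So $J^{(m)}(y,a)$ is the value at $(b-a,a)$ of the conical function attached to $\sum_\bw\cF[\Omega_\bw^{(m)}]$. As $\sigma\to0$, these terms exhaust the sum that defines the conical degree at $b$. For the terms with $|y|\ge1/2$, Lemma~\ref{lem:val} gives
\[
\val J^{(m)}(y,a)\ge(k_m-C_1)|y|^2/\sigma-O(1+|y|),
\]
which tends to infinity uniformly as $\sigma\to0$. By Propositions~\ref{prop:dec}, \ref{prop:TW} and~\ref{prop:large}(i),
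\[
\deg R^{(m)}=\sum_\bw\Ver^{(m)}[\Omega_\bw^{(m)}]=\chi_t(\Hs(c),\cV_m).
\]

\emph{Large $\sigma$.} Fix $b=\rho\zeta$ with $\rho$ large. Given $X$, write a translate of $S_X$ contained in $\Sigma+S_X$ as $a_0+S_X$, with $a_0\in S_X^\perp$. The unique solution of $y+\sigma a=b$ in $\ft_X\times(a_0+S_X)$ is
\[
y=\xi_X+\rho\zeta_X^\perp-\sigma a_0,\qquad a=a_0+(\rho\zeta_X-\xi_X)/\sigma .
\]
If $a_0=0$ and $\sigma$ is large, then $a$ lies in the cell of $\varepsilon\zeta_X$, and $X$ contributes $\CT_X^\zeta R^{(m)}_X(\varepsilon\zeta_X)$.

The nonzero vectors $a_0$ satisfy $|a_0|\ge\varepsilon_0$ for some $\varepsilon_0>0$. There are finitely many faces, and each lies within bounded distance of its recession cone. So the recession cone of the face of $y$ contains a vector $y_0=-\sigma a_0+O(1)$, with an error independent of $\sigma$ and $a_0$. Since $y_0\in S_X^\perp$, for large $\sigma$ we have $-\ip a{y_0}\ge\varepsilon_0|y_0|/2>0$. Now $J^{(m)}(y,a)=J^{(m)}(y+sy_0,a)$ for all $s\ge0$. By Lemma~\ref{lem:val}, the valuation of this element is at least $s|y_0|(k_m\varepsilon_0/2-C_1)-O(1)$ as $s\to\infty$. So it vanishes as soon as $k_m>2C_1/\varepsilon_0$.

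We have shown that, for $m\gg0$,
\begin{equation}\label{eq:largem}
\chi_t(\Hs(c),\cV_m)=\sum_X\CT^\zeta_XR_X^{(m)}(\varepsilon\zeta_X).
\end{equation}
The bound \eqref{eq:height} does not depend on $m$. For all $m\in\ZZ$, the right-hand side is therefore obtained from one finite set of terms \eqref{eq:polyterm} by taking residues and constant terms. In these terms $\gamma+c_\bw\in S_X$, so $e^{\ell(\gamma+c_\bw)}$ is constant on $X$. Hence the right-hand side is a finite sum of polynomials in $m$ multiplied by $m$-th powers of elements of $\KK^\times$. By Proposition~\ref{prop:large}(ii), the left-hand side has the same form. Two such functions that agree for $m\gg0$ agree for all $m\in\ZZ$. The case $m=0$ of \eqref{eq:largem} is \eqref{eq:main}.

If $c$ is regular, then $0$ lies in an open cell, and $\Sigma$ does not meet $S_X$ unless $X$ is a pole. This gives (ii).
\end{proof}

\section{Contributions of the fixed-point components}\label{S:fixed}

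We now prove Theorem~\ref{thm:main}(iii). Let $c$ be regular and fix $k$. We may assume that the $V_j$ include the fundamental representations, since the extra variables $\delta_j$ can be set to zero afterwards.

Consider functions of $(\lambda,\delta)$ of the form $\psi(\lambda)\exp(\sum_j\epsilon_j\delta_j)P(\lambda,\delta)$, where $\psi\colon(\Lambda^*)^n\to\KK^\times$ is a homomorphism, $\epsilon_j\in\KK$, and $P$ is a polynomial. We call $(\psi,\epsilon)$ the \emph{exponent} of such a function. Nonzero functions with distinct exponents are linearly independent. Let $z=z_0\tau^\xi$ with $z_0\in T$ of finite order. To a triple $(z,\bw,\gamma)$ we attach the exponent
\begin{equation}\label{eq:exponent}
\psi(\lambda)=e^{\lambda_\bw}(z),\qquad\epsilon_j=-\partial_\gamma\phi_j(z).
\end{equation}

\begin{lemma}\label{lem:separate}
The exponent \eqref{eq:exponent} determines $z$, and hence $\xi$. It also determines $\pr_\xi(\gamma+c_\bw)$.
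\end{lemma}

\begin{proof}
The homomorphism $\psi$ determines the points $w_i^{-1}z$. As $w_1=1$, it determines $z$, and it determines each $w_i$ up to left multiplication by the stabilizer $W_z$. This group fixes $\xi$, so it lies in the Weyl group of $G_\xi$. Thus $\pr_\xi c_\bw$ is determined.

The $\phi_j$ generate $\CC[T]^W$, and $T/W_z\to T/W$ is \'etale at the image of $z$. So the $\epsilon_j$ determine $\partial_\gamma f(z)$ for every $W_z$-invariant function $f$. Taking for $f$ the characters of $G_\xi$, we recover $\pr_\xi\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Apply Kawasaki's Riemann--Roch formula \cite{Ka} to the contribution of $F_{\xi,d}$. It gives a finite sum of integrals over the components of the inertia stack of $F_{\xi,d}$. Each integrand is the Chern character of $\cV(k;\lambda)$, weighted by the eigenvalues of the inertia element and of $\TT$, times a class that does not depend on $\lambda$ or $\delta$. Classes of positive degree are nilpotent. Each integral is therefore a function of the above form, and its exponent consists of the traces on the fibres of $\cL(0;\lambda)$ and $\cE(V_j)$ at one point.

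At that point the inertia element commutes with the action of $\TT$ on $E$. In a suitable frame compatible with the flag at $o_1$, their product is an element $z=z_0\tau^\xi$ of $T$. It reduces $E$ to the centralizer $G_z\subset G_\xi$, which is connected because $G$ is simply connected. The flags lie in orbits $G_zw_iB/B$ with $w_1=1$, and the reduced bundle is topologically induced from a $T$-bundle of some degree $-\gamma$. By Riemann--Roch on $C$, the traces are given by \eqref{eq:exponent}. By the definition of the parabolic degree, $\pr_\xi(\gamma+c_\bw)=-d$.

On the other side, group the terms of \eqref{eq:mainreg} by the values of $\xi=\xi_p$ and $\pr_\xi(\gamma+c_\bw)$. For a torsion stratum $Y\ni p$ we have $\pr_\xi S_Y=0$. Each group is therefore a sum of iterated residues at poles $p$ of complete sums $R_Y(-v)$. By Proposition~\ref{prop:cancel}, it is a sum of residues of terms \eqref{eq:polyterm} with $m=0$. Such a residue is a function of the above form, with the exponent attached to $(p,\bw,\gamma)$.

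The right-hand sides of \eqref{eq:loc} and \eqref{eq:mainreg} agree for all $\lambda$ and $\delta$, and for every sufficiently high truncation. By Lemma~\ref{lem:separate}, no exponent belongs to two different pairs $(\xi,d)$. The claim follows by linear independence.
\end{proof}

\begin{remark}
Since the exponent determines $z$, the proof also interprets each pole separately. The residues at $p$ give the sum of those Kawasaki integrals for which $z=p$. Poles with noncentral $z_0$ thus come from orbifold points of $\Hs(c)$. There are no such poles for the special linear group.
\end{remark}

\appendix
\section{Residues and constant terms on the strata}

We collect the elementary properties of the operators of \S\ref{S:ires} that were used above.

\begin{lemma}\label{lem:app}
\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item Let $X$ have codimension one in $X'$, and let $f\in\cO_{X'}$ and $y\in\ft_X$. Then $\val_y\Res^v_Xf\ge\val_yf$. Also $\val\CT_{X,y}f\ge\val_yf$ for every stratum $X$, every $f\in\cO_X$ and every $y$ in an $X$-face.
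\item Let $y$ lie in a face of codimension one in $\ft_{X'}$, let $v\in S_{X'}^\perp$ be a nonzero normal vector to this face, and let $f\in\cO_{X'}$. Then
\[
\CT_{X',y-\varepsilon v}f-\CT_{X',y+\varepsilon v}f=\sum_X\CT_{X,y}\Res^v_Xf,
\]
where the sum is over the strata $X\subset X'$ for which $y$ lies in an $X$-face. The same holds in the conical version.
\item Let $X$ have codimension two in $X''$, and let $f$ be a rational function on $X''$ that is tame along $X$. For each stratum $X'$ strictly between them, choose a basis $(v',v)$ of the plane $S_X\cap S_{X''}^\perp$ with $v'\in S_{X'}$, all these bases having the same orientation. Then $\sum_{X'}\Res^v_X\Res^{v'}_{X'}f=0$.
\item If $X\subsetneq Y$, $f\in\cO_Y$ and $\ord_Xf\ge0$, then every iterated residue of $f$ along a chain of strata from $Y$ to $X$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $f$ as a Laurent polynomial divided by factors $1-\psi$, where each $\psi$ is a monomial with $\val_y\psi\ge0$. Each factor has $\val_y=0$, so the numerator has the same valuation as $f$. Now expand at $ze^{s\nu}$ in powers of $s$. The coefficients of the numerator have valuation at least $\val_yf$. A factor that vanishes on $X$ becomes a series with complex coefficients. Any other factor restricts to a function of valuation $0$ on $X$, so its inverse has coefficients of nonnegative valuation. This proves the first claim. The second is clear from the definition.

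(ii) By linearity we may assume that $f$ is rational in $\tau^{1/N_0}$, and give $\tau$ a small positive value. Then a constant term at $y$ is the average over the compact torus on which $|e^\mu|=\tau^{\ip\mu y}$ for all $\mu$. Choose $\nu_0\in\Lambda\cap S_{X'}^\perp$ projecting to $\nu$, and apply Cauchy's theorem along the orbits of this cocharacter. We obtain the stated formula with $\nu_0$ in place of $\nu$. Since $\nu_0-\nu$ is tangent to $X$, the two residues differ by derivatives along $X$, whose constant terms vanish.

(iv) For generic $z\in X$ and $x\in(S_X\cap S_Y^\perp)\otimes\CC$, the function $f(ze^x)$ is a power series divided by a product of linear forms. Its homogeneous components have degrees at least $\ord_Xf$. An iterated residue depends only on the component of degree $\dim X-\dim Y$, which is negative.

(iii) As in (iv), the double residues depend only on the homogeneous component of degree $-2$ of $f(ze^x)$ on the plane. The generators $\nu'$ and $\nu$ in the two residues define the same area form for all $X'$, namely the one normalized by the projection of $\Lambda\cap S_{X''}^\perp$. Multiply the component by this form and contract with the Euler vector field. The result is a rational one-form on the projective line, whose poles are among the points corresponding to the strata $X'$. The double residues are its residues at these points, so their sum is zero.
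\end{proof}

\end{document}
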